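\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Yo{Y^\circ}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Cone}{Cone}

\title[Links of totally positive cells]
{Contracting the links of totally positive cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Fomin and M.~Shapiro modeled the Bruhat intervals of a Weyl group by
links of cells in the totally nonnegative part of a maximal unipotent
group. Their main theorems state that, in type~$A$, the star of each cell
is the product of the cell and the cone over its link, and that the open
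and closed strata of the link are contractible.

We give a short proof, valid in all types. The only fact it borrows from
the theory of total positivity is Lusztig's parametrization of the cells.
The contractions are obtained by deleting one cell at a time, without
shellability or the Poincar\'e conjecture.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

A.~Bj\"orner~\cite{Bj} used shellings to build cell complexes whose face
posets are Bruhat intervals, and asked whether such spaces occur in
geometry. S.~Fomin and M.~Shapiro~\cite{FS} found them in total
positivity, as links of cells. The topological properties of these links
explain Verma's formula~\cite{Ve} for the M\"obius function of the Bruhat
order. In this paper, we derive those properties by an elementary argument
that does not depend on the type of the group.

Let $G$ be the group of real points of a split, simply connected
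semisimple group over~$\RR$. Fix opposite Borel subgroups $B=HN$ and
$B_-=HN_-$ with common maximal torus~$H$ and unipotent radicals $N$
and~$N_-$. Let $W$ be the Weyl group, with identity~$e$, simple
reflections~$s_i$, length function~$\ell$, and Bruhat order~$\le$.
A choice of Chevalley generators gives a homomorphism
$\varphi_i:SL(2,\RR)\to G$ for each simple root~$\alpha_i$, and we put
\[
x_i(t)=\varphi_i\begin{bmatrix}1&t\\0&1\end{bmatrix}\in N,
\qquad
y_i(t)=\varphi_i\begin{bmatrix}1&0\\t&1\end{bmatrix}\in N_-\,.
\]
The \emph{totally nonnegative part} $Y$ of $N$ is the monoid generated by
all $x_i(t)$ with $t\ge0$. Set $\Yo_w=Y\cap B_-wB_-$, and let $Y_w$ be the
closure of $\Yo_w$ in~$N$. For a subset $F\subset W$, such as a Bruhat
interval $[u,v]$ or $(u,v]$, we write $Y_F=\bigcup_{w\in F}\Yo_w$.

\begin{proposition}[G.~Lusztig {\cite[2.7, 2.8]{Lu}}]
\label{prop:lusztig}
For every reduced word $(i_1,\dots,i_l)$ of~$w$, the product
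$x_{i_1}(t_1)\cdots x_{i_l}(t_l)$ runs exactly once over $\Yo_w$ as
$(t_1,\dots,t_l)$ runs over~$\RR_{>0}^l$.
\end{proposition}

Let $u\le v$. A \emph{transversal} at a point $x\in\Yo_u$ is a submanifold
$T\subset N$ through~$x$ whose tangent space at $x$ is complementary to
that of~$\Yo_u$. The \emph{link} $\Lk(u,v)$ is the intersection of
$T\cap Y_v$ with a small sphere around~$x$. It is stratified by the sets
$S_{u,v,w}=\Lk(u,v)\cap\Yo_w$. By an \emph{isomorphism} of stratified
spaces we mean a homeomorphism that maps strata diffeomorphically onto
strata. For a compact stratified space~$L$, the cone
$\Cone(L)=(\RR_{\ge0}\times L)/(\{0\}\times L)$ is stratified by its vertex
and the products of $\RR_{>0}$ with the strata of~$L$. The cone over the
empty set is a point.

We prove the following four theorems for every~$G$.

\begin{theorem}
\label{th:strata}
Up to isomorphism, $\Lk(u,v)$ depends only on $u$ and~$v$. It is compact,
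and its strata are the sets $S_{u,v,w}$ with $w\in(u,v]$. Each of them is a
smooth manifold without boundary, of dimension $\ell(w)-\ell(u)-1$, and
\begin{equation}
\label{eq:closure}
\overline{S_{u,v,w}}=\bigcup_{u<w'\le w}S_{u,v,w'}\,.
\end{equation}
Hence the boundary
$\partial\overline{S_{u,v,w}}=\overline{S_{u,v,w}}\setminus S_{u,v,w}$ is
the union of the strata with $u<w'<w$.
\end{theorem}

\begin{theorem}
\label{th:orientable}
Every manifold $S_{u,v,w}$ is orientable.
\end{theorem}

\begin{theorem}
\label{th:contraction}
There is a contraction of $\overline{S_{u,v,w}}$ to a point that restricts
to a contraction of~$S_{u,v,w}$.
\end{theorem}

\begin{theorem}
\label{th:product}
The stratified spaces $Y_{[u,v]}$ and $\Yo_u\times\Cone(\Lk(u,v))$ are
isomorphic. Here $\Yo_u$ corresponds to $\Yo_u\times\{\text{vertex}\}$,
and $\Yo_w$ to $\Yo_u\times\RR_{>0}\times S_{u,v,w}$ for $w\in(u,v]$.
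\end{theorem}

The homological consequences are drawn as in~\cite{FS}.

\begin{corollary}
For $u<w\le v$, the group
$H_i(\overline{S_{u,v,w}},\partial\overline{S_{u,v,w}})$ is $\ZZ$ if
$i=\ell(w)-\ell(u)-1$, and zero otherwise. Consequently
$\sum_{u\le w\le v}(-1)^{\ell(w)}=0$ whenever $u<v$.
\end{corollary}

\begin{proof}
Write $S=S_{u,v,w}$ and $n=\dim S$. The model of the link constructed in
Section~\ref{sec:links} is compact with semialgebraic strata, so the pair
$(\overline S,\partial\overline S)$ can be triangulated. Since $S$ is an
orientable manifold, Lefschetz duality \cite[\S70]{Mu} gives
$H_i(\overline S,\partial\overline S)\cong H^{n-i}(S)$, and $S$ is
contractible. Adding up Euler characteristics, we get
$1=\chi(\Lk(u,v))=\sum_{u<w\le v}(-1)^{\ell(w)-\ell(u)-1}$.
\end{proof}

Theorems \ref{th:strata}--\ref{th:product} are Theorems 1.2--1.4 and~1.7
of~\cite{FS}. The last three are stated there for type~$A$, and the general
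case is Conjecture~1.9. The arguments of~\cite{FS} use a positivity theorem
of Berenstein and Zelevinsky for generalized minors, and a vector field
controlled by a sign computation with minors. The contraction given in the
preprint version of~\cite{FS} is not continuous in general; see the example
that ends Section~\ref{sec:contraction}.

The statements have since been established in all types, in the course of
proving a stronger one that we do not reprove: the links are regular cell
complexes. P.~Hersh~\cite{He} obtained regularity by a long sequence of
collapses of a simplex. P.~Galashin, S.~Karp and T.~Lam~\cite{GKL}, and
H.~Bao and X.~He~\cite{BH,BH2}, combine a product structure with the cell
decomposition of the nonnegative flag variety, shellability, and the
generalized Poincar\'e conjecture. For the related cell closures in flag
varieties, K.~Rietsch and L.~Williams~\cite{RW} had proved contractibility
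by discrete Morse theory.

Our main point is that Theorem~\ref{th:contraction} needs none of this,
because it follows directly from Theorem~\ref{th:product}. If the link of a
cell is contractible, then the space can be pushed off that cell. Doing
this repeatedly pushes $Y_{(u,v]}$ into the cell~$\Yo_v$, and only the links
of shorter intervals are needed along the way. A second simplification is
Lemma~\ref{lem:chart}, where two $2\times2$ matrix identities replace the
theory of generalized minors.

The passage from that lemma to Theorem~\ref{th:product} is a condensed form
of known arguments, which we give in full. The chart comes from Kazhdan and
Lusztig~\cite{KL}, in the symmetric form of Knutson, Woo and
Yong~\cite{KWY}. Recognizing positivity by connected components is an idea
of~\cite{FS}, applied to this chart in~\cite{BH}. Cones are obtained from a
torus action in \cite{GKL} and~\cite{BH}.

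Section~\ref{sec:prelim} places the cells in charts of the flag manifold,
and Section~\ref{sec:splitting} splits these charts into products.
Theorems \ref{th:strata} and~\ref{th:product} are proved in
Section~\ref{sec:links}, and Theorems \ref{th:orientable}
and~\ref{th:contraction} in Section~\ref{sec:contraction}.

\section{Preliminaries}
\label{sec:prelim}

We work in the real flag manifold $X=G/B_-$, and identify $N$ with an open
subset of $X$ by $x\mapsto xB_-$. The manifold $X$ is the disjoint union of
the Schubert cells $C_w=B_-wB_-/B_-$. Each $C_w$ is a submanifold of
dimension~$\ell(w)$, with closure $\bigcup_{u\le w}C_u$. We put
\[
N^w=N\cap C_w\,,\qquad O_u=uNB_-/B_-\,.
\]
Thus $N^w$ is open in~$C_w$, and $O_u$ is an open subset of $X$ on which
the group $uNu^{-1}$ acts simply transitively.

The first lemma is due to Lusztig. We include its short proof.

\begin{lemma}
\label{lem:cells}
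We have $Y_w=\bigcup_{u\le w}\Yo_u$. The set $\Yo_w$ is a connected
component of~$N^w$, and is homeomorphic to~$\RR^{\ell(w)}$.
\end{lemma}

\begin{proof}
Extend the product map of Proposition~\ref{prop:lusztig}
to~$\RR_{\ge0}^l$. The extension is proper, since its composition with the
continuous homomorphism $N\to\RR$ that sends every $x_i(t)$ to $t$ is
$t_1+\cdots+t_l$. So its image is closed in~$N$, and equals~$Y_w$. This
image lies in $Y\cap\overline{C_w}=\bigcup_{u\le w}\Yo_u$. It contains each
$\Yo_u$ with $u\le w$, because some subword of $(i_1,\dots,i_l)$ is a
reduced word of~$u$.

It follows that $\Yo_w=Y_w\cap N^w$ is closed in~$N^w$. By invariance of
domain, the continuous injection $\RR_{>0}^l\to N^w$ is a homeomorphism
onto an open subset.
\end{proof}

The next statement corresponds to \cite[Corollary~2.12]{FS}; see also
\cite[Theorem~A]{BH}.

\begin{lemma}
\label{lem:chart}
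If $u\le w$, then $\Yo_w\subset O_u$.
\end{lemma}

\begin{proof}
For $a,t>0$ and $c=1+at$, multiplication of $2\times2$ matrices gives the
familiar identities
\begin{align}
y_i(a)\,x_i(t)&=x_i(t/c)\,y_i(ac)\,
 \varphi_i\begin{bmatrix}1/c&0\\0&c\end{bmatrix},
\label{eq:commute}\\
x_i(t)&=y_i(1/t)\,
 \varphi_i\begin{bmatrix}0&t\\-1/t&0\end{bmatrix}\,y_i(1/t).
\label{eq:reflect}
\end{align}
Recall also that $y_i(a)$ commutes with $x_j(t)$ for $j\ne i$, and that
conjugation by the identity component of $H$ multiplies the argument of
$x_j(t)$ by a positive number. Using these rules and~\eqref{eq:commute},
we can move $y_i(a)$ from left to right through a product
$x_{i_1}(t_1)\cdots x_{i_l}(t_l)$, along with the torus factors it creates,
until all of them are absorbed in~$B_-$. The parameters $t_k$ stay positive.
Hence, in~$X$,
\begin{equation}
\label{eq:stable}
y_i(a)\,\Yo_w\subset\Yo_w\qquad(a>0,\ w\in W).
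\end{equation}

We now use induction on~$\ell(w)$, the case $w=e$ being trivial. Choose
$s=s_i$ with $sw<w$. A point of $\Yo_w$ has the form $x_i(t)\,q$ with $t>0$
and $q\in\Yo_{sw}$. By the lifting property of the Bruhat order
\cite[Proposition~2.2.7]{BB}, the smaller of $u$ and $su$ is at most~$sw$.

If $su>u$, then $q\in O_u$ by induction. Also $x_i(t)\in uNu^{-1}$, since
the root $u^{-1}\alpha_i$ is positive. So $x_i(t)\,q\in O_u$.

If $su<u$, apply the three factors in~\eqref{eq:reflect} to~$q$, starting
from the right. By~\eqref{eq:stable} and induction,
$y_i(1/t)\,q\in\Yo_{sw}\subset O_{su}$. The middle factor represents~$s$, so
it maps $O_{su}$ to~$O_u$. The left factor lies in $uNu^{-1}$, since
$u^{-1}\alpha_i$ is now negative, so it preserves~$O_u$.
\end{proof}

\section{Splitting off a cell}
\label{sec:splitting}

Fix $u\in W$, and put
\[
o=uB_-\in X,\qquad U=uNu^{-1},\qquad U_-=U\cap N_-\,,\qquad U_+=U\cap N.
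\]
It is standard that multiplication gives diffeomorphisms
$U_-\times U_+\to U$ and $U_+\times U_-\to U$, and that $U_-o=C_u$; see
\cite[\S\S14, 21]{Bo}. Let $V=U_+o$. Every point $p\in O_u=Uo$ can then be
written uniquely in each of the two forms
\[
p=ab\,o=b'a'o\qquad(a,a'\in U_-\,,\ \ b,b'\in U_+).
\]
We define $\pi(p)=a'o\in C_u$ and $\sigma(p)=b\,o\in V$. Note that
$\pi(p)=p$ and $\sigma(p)=o$ for $p\in C_u$.

\begin{lemma}
\label{lem:split}
The map $(\pi,\sigma):O_u\to C_u\times V$ is a diffeomorphism. It takes
$N\cap O_u$ onto $N^u\times V$, and $N^w\cap O_u$ onto
$N^u\times(V\cap C_w)$. If $V\cap C_w$ is nonempty, then it is a
submanifold of $V$ of dimension $\ell(w)-\ell(u)$.
\end{lemma}

\begin{proof}
The equation $ab=b'a'$ is equivalent to $(b')^{-1}a=a'b^{-1}$. So an
arbitrary pair $(a',b)\in U_-\times U_+$ determines $a$ and~$b'$, uniquely
and smoothly. This proves the first claim.

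Since $p=b'\pi(p)$ with $b'\in N$, we have $p\in N$ if and only if
$\pi(p)\in N$. Since $p=a\,\sigma(p)$ with $a\in N_-$, we have $p\in C_w$ if
and only if $\sigma(p)\in C_w$. This proves the second claim. It also shows
that $C_w\cap O_u$ is a union of fibers of~$\sigma$. Hence $C_w$ meets
$V=\pi^{-1}(o)$ transversally, and $V$ has codimension~$\ell(u)$ in~$X$.
\end{proof}

\begin{proposition}
\label{prop:split}
For each $w\ge u$, there is a connected component $Z_w$ of $V\cap C_w$ such
that $(\pi,\sigma)$ maps $\Yo_w$ onto $\Yo_u\times Z_w$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:cells} and~\ref{lem:chart}, $\Yo_w$ is a connected
component of $N^w\cap O_u$. By Lemma~\ref{lem:split}, its image is
$P\times Z_w$ for some components $P$ of $N^u$ and $Z_w$ of $V\cap C_w$.
The continuous map $\pi:N\cap O_u\to N^u$ sends $\Yo_w$ into the closed
set~$P$, and fixes the points of~$\Yo_u$, which lie in the closure
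of~$\Yo_w$. Hence $\Yo_u\subset P$. Both sets are components of~$N^u$, so
they are equal.
\end{proof}

\subsection*{Example: $G=SL(3,\RR)$, $u=s_1$}
A matrix $x=(x_{ij})\in N$ lies in $O_u$ when $x_{12}\ne0$. Taking the
entries $(1,3)$ and $(2,3)$ of $b\in U_+$ as coordinates on~$V$, we find
\[
\pi(x)=x_1(x_{12}),\qquad
\sigma(x)=\Bigl(x_{13},\ \frac{x_{12}x_{23}-x_{13}}{x_{12}}\Bigr).
\]
The four sets $Z_w$ are the origin, the two positive half-axes, and the
open positive quadrant.

\section{Cones and links. Proofs of Theorems \ref{th:strata}
and~\ref{th:product}}
\label{sec:links}

We identify $V$ with the Lie algebra of $U_+$ by $\xi\mapsto\exp(\xi)\,o$,
so that $o$ becomes the origin. A basis of root vectors gives coordinates
$z_\alpha$ and a Euclidean norm on~$V$. All the roots $\alpha$ that occur
are positive.

For $\tau>0$, let $d(\tau)$ be the element of the identity component of $H$
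on which every simple root takes the value~$\tau$. It fixes~$o$ and
preserves~$V$, where it multiplies $z_\alpha$ by
$\tau^{\operatorname{ht}\alpha}$. The heights $\operatorname{ht}\alpha$ are
positive, so for $z\ne o$ the function $\tau\mapsto|d(\tau)z|$ increases
from $0$ to~$\infty$ with positive derivative. Let $\Sigma\subset V$ be a
sphere of any radius centered at~$o$. Then $(\tau,z)\mapsto d(\tau)z$ is a
diffeomorphism $\RR_{>0}\times\Sigma\to V\setminus\{o\}$. Since $\Sigma$ is
compact, it extends to a homeomorphism
\begin{equation}
\label{eq:polar}
\Cone(\Sigma)\to V.
\end{equation}

The connected group $d(\RR_{>0})$ preserves $V\cap C_w$, and therefore
preserves~$Z_w$. Letting $\tau\to0$, we also see that
$V\cap C_w\ne\emptyset$ implies $o\in\overline{C_w}$, that is, $u\le w$.
So $O_u=U_-V$ meets only the cells $C_w$ with $w\ge u$. Together with
Lemmas \ref{lem:cells} and~\ref{lem:chart}, this gives
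\begin{equation}
\label{eq:star}
Y_w\cap O_u=Y_{[u,w]}\qquad(w\ge u).
\end{equation}
The left side is the closure of $\Yo_w$ in $N\cap O_u$. Applying
$(\pi,\sigma)$, we find that the closure of $Z_w$ in $V$ is
\begin{equation}
\label{eq:Zclosure}
\overline{Z_w}=\bigcup_{u\le w'\le w}Z_{w'}\,.
\end{equation}
Here $Z_u=\{o\}$, and no other $Z_{w'}$ contains~$o$.

\subsection*{Proof of Theorem~\ref{th:strata}}
Put $L=\overline{Z_v}\cap\Sigma$ and $S_w=Z_w\cap\Sigma$ for $w\in(u,v]$.
The manifold $Z_w$ is a union of orbits of $d(\RR_{>0})$, each crossing
$\Sigma$ once and transversally. So $S_w$ is a nonempty smooth manifold of
dimension $\ell(w)-\ell(u)-1$, and \eqref{eq:polar} restricts to a
diffeomorphism $\RR_{>0}\times S_w\to Z_w$. By~\eqref{eq:Zclosure}, the
compact set $L$ is the union of the~$S_w$, these satisfy the closure
relations~\eqref{eq:closure}, and \eqref{eq:polar} restricts to an
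isomorphism
\begin{equation}
\label{eq:cone}
\Cone(L)\to\overline{Z_v}\,.
\end{equation}
Sliding along the orbits shows that $L$ does not depend on the radius
of~$\Sigma$, up to isomorphism. The $S_w$ are semialgebraic, since the $Z_w$
are connected components of semialgebraic sets.

It remains to identify $L$ with the link. Let $T$ be any transversal at any
point $x\in\Yo_u$. The cell $\Yo_u$ is open in the fiber
$C_u=\sigma^{-1}(o)$ of the submersion~$\sigma$. Hence $\sigma$ maps a
neighborhood of $x$ in $T$ diffeomorphically onto a neighborhood of $o$
in~$V$. For $p$ near $x$ we have $\pi(p)\in\Yo_u$, so by
Proposition~\ref{prop:split}, $p\in\Yo_w$ if and only if $\sigma(p)\in Z_w$.
Thus, in the coordinates $\sigma$ on~$T$, the intersection of $T\cap Y_v$
with a small sphere is exactly~$L$, and $S_{u,v,w}$ is~$S_w$, whatever $x$
and $T$ may be. \qed

\begin{remark}
We have measured the sphere in convenient coordinates. Any Riemannian
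metric gives an isomorphic link, as it does for every Whitney
stratification, by Thom's isotopy lemma \cite[Part~I, \S\S1.4--1.5]{GM}.
Whitney's conditions hold here for the usual reason. For a pair of adjacent
semialgebraic strata they hold on a dense subset of the smaller one
\cite[\S9.7]{BCR}. For the $B_-$-orbits $C_w$ they therefore hold
everywhere, and they pass to the open subsets $\Yo_w\subset C_w$.
\end{remark}

\subsection*{Proof of Theorem~\ref{th:product}}
By Proposition~\ref{prop:split} and~\eqref{eq:Zclosure}, the diffeomorphism
$(\pi,\sigma)$ restricts to an isomorphism
$Y_{[u,v]}\to\Yo_u\times\overline{Z_v}$. Now apply~\eqref{eq:cone}. \qed

\section{Proofs of Theorems \ref{th:orientable} and~\ref{th:contraction}}
\label{sec:contraction}

Call a pair of nonempty spaces $A\supset A'$ \emph{contractible} if there is
a homotopy $c_t:A\to A$, $0\le t\le1$, from the identity to a constant map,
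with $c_t(A')\subset A'$ for all~$t$. The constant value then lies in~$A'$.

\begin{lemma}
\label{lem:retract}
Let $u<v$. If the pair $(Y_{(u,v]},\Yo_v)$ is contractible, then so is the
pair $(\Lk(u,v),S_{u,v,v})$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:product}, the first pair is the product of
$\Yo_u\times\RR_{>0}$ with the second. Restrict a contraction to
$\{\text{point}\}\times\Lk(u,v)$ and project it to~$\Lk(u,v)$.
\end{proof}

Fix $v\in W$. A \emph{filter} is a nonempty set $F\subset[e,v]$ such that
$u\in F$ implies $[u,v]\subset F$. In the following proof, a deformation of
the star of a cell is damped by a cut-off function, much as local collars
are patched together in~\cite{Co}.

\begin{proposition}
\label{prop:filter}
For every filter $F$, the pair $(Y_F,\Yo_v)$ is contractible.
\end{proposition}

\begin{proof}
We use induction on the size of~$F$. If $F=\{v\}$, then
$Y_F=\Yo_v\cong\RR^{\ell(v)}$. Otherwise let $u<v$ be a minimal element
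of~$F$. Both $F\setminus\{u\}$ and $(u,v]$ are smaller filters. By the
induction hypothesis for $F\setminus\{u\}$, it is enough to find a homotopy
$h_t:Y_F\to Y_F$ such that
\begin{equation}
\label{eq:push}
h_0=\mathrm{id},\qquad h_t(\Yo_v)\subset\Yo_v\,,\qquad
h_1(Y_F)\cap\Yo_u=\emptyset.
\end{equation}
Indeed, we can then follow $h_t$ by a contraction of
$(Y_{F\setminus\{u\}},\Yo_v)$.

Write $L=\Lk(u,v)$ and $S=S_{u,v,v}$. The induction hypothesis for $(u,v]$
and Lemma~\ref{lem:retract} give a contraction $c_t$ of $(L,S)$ to a point
$z_0\in S$. Using Theorem~\ref{th:product}, write the points of $Y_{[u,v]}$
as triples $(x,r,z)$ with $x\in\Yo_u$, $r\ge0$ and $z\in L$, where $z$ is
ignored if $r=0$. The cell $\Yo_u$ is given by $r=0$, and the cell $\Yo_v$
by $r>0$, $z\in S$. Define $k_\theta:Y_{[u,v]}\to Y_{[u,v]}$ by
\[
k_\theta(x,r,z)=
\begin{cases}
(x,\ r,\ c_\theta(z)) & \text{if } 0\le\theta\le1,\\
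(x,\ r+\theta-1,\ z_0) & \text{if } 1\le\theta\le2.
\end{cases}
\]
In words, we fold the cone onto one ray and then slide outward along that
ray. The two formulas agree at $\theta=1$, and neither depends on $z$ when
$r=0$. So $k_\theta$ is a homotopy starting at the identity. It keeps
$\Yo_v$ inside itself and never decreases~$r$, and the image of $k_2$
misses~$\Yo_u$.

In the metrizable space $Y_F$, the subset $Y_{[u,v]}$ is open
by~\eqref{eq:star}. The subset $\Yo_u$ is closed, since it equals
$Y_u\cap Y_F$ by the minimality of~$u$. By Urysohn's lemma, there is a
continuous function $f:Y_F\to[0,2]$ that equals $2$ on $\Yo_u$ and whose
closed support lies in~$Y_{[u,v]}$. Put
\[
h_t(p)=
\begin{cases}
k_{tf(p)}(p) & \text{if } p\in Y_{[u,v]},\\
p & \text{if } p\notin\operatorname{supp}f.
\end{cases}
\]
These two open sets cover $Y_F$, and the formulas agree on their
intersection. So $h_t(p)$ is continuous in $(t,p)$. The first two conditions
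in~\eqref{eq:push} are inherited from~$k_\theta$. A point outside $\Yo_u$
stays outside, because $r$ never decreases. A point $p\in\Yo_u$ ends at
$k_2(p)\notin\Yo_u$. This proves the third condition.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:contraction}}
By~\eqref{eq:closure}, the pair $(\overline{S_{u,v,w}},S_{u,v,w})$ is
$(\Lk(u,w),S_{u,w,w})$, so we may assume that $w=v$. Apply
Proposition~\ref{prop:filter} to $F=(u,v]$, and then
Lemma~\ref{lem:retract}. \qed

\subsection*{Proof of Theorem~\ref{th:orientable}}
The manifold $S_{u,v,w}$ is contractible, hence simply connected, hence
orientable. \qed

\subsection*{Example: $G=SL(3,\RR)$, $u=e$, $v=s_1s_2$}
This example, which the proofs do not use, shows why we have not adopted
the explicit homotopy \cite[(5.4)]{FS}. Write
$g^\tau=d(\tau)\,g\,d(\tau)^{-1}$. For $u=e$, that homotopy sends $x$ at
time $\tau$ to $\pi_v(z^\tau x^{1-\tau})$, rescaled by the torus so as to
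lie on the link. Here $z$ is a fixed element of $\bigcup_{w\ge v}\Yo_w$,
and $\pi_v$ is a projection onto $\Yo_v$ that commutes with
$g\mapsto g^\tau$ and is constant on the cosets $g\,(N\cap v^{-1}Nv)$
\cite[Lemmas 3.2 and~6.1]{FS}. In our case the link is the arc
$\{x_1(a)\,x_2(\varepsilon-a):0\le a\le\varepsilon\}$, and
$N\cap v^{-1}Nv=x_1(\RR)$. For the endpoint $x=x_1(\varepsilon)$ we get
$\pi_v(z^\tau x^{1-\tau})=\pi_v(z)^\tau$. So this endpoint is sent to one
and the same interior point of the arc for all $\tau>0$, and the homotopy
does not tend to the identity as $\tau\to0$.

\begin{thebibliography}{99}

\bibitem{BH}
H.~Bao and X.~He, Product structure and regularity theorem for totally
nonnegative flag varieties, \emph{Invent. Math.} \textbf{237} (2024), 1--47;
arXiv:2203.02137.

\bibitem{BH2}
H.~Bao and X.~He, Total positivity in twisted product of flag varieties,
arXiv:2211.11168.

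\bibitem{Bj}
A.~Bj\"orner, Posets, regular CW complexes and Bruhat order,
\emph{European J. Combin.} \textbf{5} (1984), 7--16.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Springer, 2005.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem{Bo}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Co}
R.~Connelly, A new proof of Brown's collaring theorem,
\emph{Proc. Amer. Math. Soc.} \textbf{27} (1971), 180--182.

\bibitem{FS}
S.~Fomin and M.~Shapiro, Stratified spaces formed by totally positive
varieties, \emph{Michigan Math. J.} \textbf{48} (2000), 253--270.
Our references are to the preprint of December 1999, arXiv:math/9912125.

\bibitem{GKL}
P.~Galashin, S.~N.~Karp and T.~Lam, Regularity theorem for totally
nonnegative flag varieties, \emph{J. Amer. Math. Soc.} \textbf{35} (2022),
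513--579.

\bibitem{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{He}
P.~Hersh, Regular cell complexes in total positivity,
\emph{Invent. Math.} \textbf{197} (2014), 57--114.

\bibitem{KL}
D.~Kazhdan and G.~Lusztig, Schubert varieties and Poincar\'e duality,
\emph{Proc. Sympos. Pure Math.} \textbf{36} (1980), 185--203.

\bibitem{KWY}
A.~Knutson, A.~Woo and A.~Yong, Singularities of Richardson varieties,
\emph{Math. Res. Lett.} \textbf{20} (2013), 391--400.

\bibitem{Lu}
G.~Lusztig, Total positivity in reductive groups, in: \emph{Lie theory and
geometry}, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 531--568.

\bibitem{Mu}
J.~R.~Munkres, \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem{RW}
K.~Rietsch and L.~Williams, Discrete Morse theory for totally non-negative
flag varieties, \emph{Adv. Math.} \textbf{223} (2010), 1855--1884.

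\bibitem{Ve}
D.-N.~Verma, M\"obius inversion for the Bruhat ordering on a Weyl group,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{4} (1971), 393--398.

\end{thebibliography}

\end{document}
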